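\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hier}{\mathcal{Z}}

\begin{document}
\title[Periodic orbits in polytopal Hilbert geometries]{Kleene stars and periodic orbits\\ in polytopal Hilbert geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Hilbert geometry of a polytope with $N$ facets, the periods of
nonexpansive maps are known to be bounded, and the best published bound is
roughly $3^{N^2/2}$.

We prove that in dimension $n$ every period is less than $N^{2n}$, even if
the map is defined only on a subset. Examples show that the logarithm of
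the largest period is of order $n\log N$ when $N\geq n^{1+\varepsilon}$. In
particular, it is polynomial in $N$ in every fixed dimension. The method
is phrased in max algebra: we attach a Kleene star to each class of points of
the orbit, visualize it, and compare the resulting Boolean matrices.

For polytopes with few facets we obtain a bound of the form $C^N$ under an
additional condition on the orbit. It rests on a colouring theorem, which
also bounds the size of every ultrametric subset of the geometry by $C^N$.
We do not obtain $C^N$ for all orbits.
\end{abstract}
\maketitle

\section{Introduction}

Let $P=\{x\in\RR^n\mid \psi_i(x)>0,\ i=1,\ldots,N\}$ be a bounded open
polytope, with one affine function $\psi_i$ for each facet. Its
{\em Hilbert metric} is the logarithm of a cross-ratio, and it can be written as
\begin{equation}
\label{hilbert}
d(x,y)=\max_i\log\frac{\psi_i(y)}{\psi_i(x)}-
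\min_i\log\frac{\psi_i(y)}{\psi_i(x)},
\end{equation}
see \cite{LN}. In logarithmic coordinates this is the projective metric of
{\em max algebra}, the linear algebra built on the operations $\max$ and $+$.

A map $f\colon D\to D$, where $D\subseteq P$, is {\em nonexpansive} if
$d(f(x),f(y))\leq d(x,y)$ for all $x,y\in D$. Such maps arise from order
preserving homogeneous maps of cones, for instance from an irreducible
nonnegative matrix acting in conventional or in max algebra. If $D=P$ and $f$
has a fixed point, then every orbit converges to a periodic orbit
\cite[Section 4]{LN}. The problem is to find how long these periodic orbits
can be. We write $\pi(n,N)$ for the largest period, taken over all
$n$-dimensional polytopes with at most $N$ facets, all subsets $D$ and all $f$.

The known estimate comes from an isometric embedding of $P$ in $\RR^m$ with
the sup-norm, where $m=N(N-1)/2$. Combined with the theorem of Lemmens and
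Scheutzow \cite{LS}, it gives
\begin{equation}
\label{old}
\pi(n,N)\leq\max_k 2^k\binom{m}{k}=3^{(1+o(1))N^2/2}.
\end{equation}
The exponent would remain quadratic even with the sup-norm bound $2^m$
conjectured by Nussbaum \cite{Nus}. More is known in special cases. Maps
which are order preserving and subhomogeneous on the interior of a cone with
$N$ facets have periods at most $\binom{N}{\lfloor N/2\rfloor}$ \cite{AGLN,LS}.
The optimal bound on the triangle is $6$ \cite{Lem}. For self-maps of the
$n$-simplex, Lemmens and Nussbaum \cite[Section 4]{LN} record the belief that
the periods are at most $c^n$.

In this paper we treat arbitrary polytopes and arbitrary subsets. We prove that
\begin{equation}
\label{new}
(N/n)^{\lfloor n/2\rfloor}\leq\pi(n,N)<N^{2n},
\end{equation}
the lower bound being valid for $n\geq 2$ and $N\geq 3n$. This determines
$\log\pi(n,N)$ up to a constant factor in the range $N\geq n^{1+\varepsilon}$.
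In fixed dimension it replaces \eqref{old} by a polynomial, and in all
dimensions it lowers the exponent from order $N^2$ to order $N\log N$.

When $N$ is proportional to $n$, our solution is incomplete. There we have
\[
6^{\lfloor n/2\rfloor}\leq\pi(n,N)\leq e^{O(n\log n)},
\]
and we can remove the logarithm only for a class of orbits. This class
contains all ultrametric orbits, and also the orbits which give the lower bound.

We borrow Kleene stars and some terminology from the treatment of max-algebraic
matrix powers by Sergeev
\cite{Ser}. There a visualization scaling reduces the extremal part of a matrix
to a Boolean matrix, and the periodic regime is described by cyclic classes
and circulants. Here the distance matrix of a periodic orbit is a circulant,
and its largest entries divide the orbit into classes. Each class defines a
Kleene star, and each point of the class visualizes it. The new feature is
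that the classes are divided again and again, so that every point carries an
increasing sequence of Boolean matrices. Both upper bounds come from
controlling this sequence.

The paper is arranged in the following way. Section 2 introduces the Kleene
star of a finite set, and Section 3 the cyclic classes of an orbit. The upper
bound in \eqref{new} is Theorem~\ref{t:poly} in Section 4. In Section 5 we prove
the colouring theorem, Theorem~\ref{t:colour}, and derive the exponential
bounds of Theorem~\ref{t:exp}. Section 6 contains the examples.

The induction in Section 4 is in the spirit of the bounds for the sup-norm
which preceded \cite{LS}, see \cite{BW,Mar,Sin}. The link between Kleene stars,
subeigenvectors and visualization is taken from \cite{SSB}.

\section{Hilbert metric and max algebra}

\subsection{Logarithmic coordinates}
To a point $x\in P$ we assign the vector with coordinates $x_i=\log\psi_i(x)$,
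and we use the same letter for both. The indices $1,\ldots,N$ are called
{\em nodes}. By \eqref{hilbert},
\[
d(x,y)=\max_i v_i-\min_i v_i,\qquad v=y-x.
\]
This number does not change when a constant is added to all coordinates of a
vector. If $P$ is a simplex, then every vector of $\RR^N$ represents a point
of $P$ up to such a constant. For $x\neq y$ we put
\[
I(x,y)=\arg\max_i\,(y_i-x_i),\qquad J(x,y)=\arg\min_i\,(y_i-x_i).
\]
These sets are disjoint, and they are exchanged when $x$ and $y$ are exchanged.

\subsection{Kleene stars and visualization}
For a finite nonempty set $Z\subseteq P$, define the matrix $A=(a_{ij})$ by
\[
a_{ij}=\min_{z\in Z}\,(z_i-z_j).
\]
We have $a_{ii}=0$ and $a_{ij}+a_{jk}\leq a_{ik}$, so $A$ is a max-plus
{\em Kleene star}. The range of $z_i-z_j$ on $Z$ has length $-a_{ij}-a_{ji}$, hence
\begin{equation}
\label{diam}
\diam Z=\max_{i,j}\,(-a_{ij}-a_{ji}).
\end{equation}
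Every $x\in Z$ satisfies $a_{ij}+x_j\leq x_i$, that is, it is a subeigenvector
of $A$. The scaling by $x$ therefore {\em visualizes} $A$: all entries
$a_{ij}-x_i+x_j$ are nonpositive. The positions of the zero entries form the
Boolean matrix, or digraph,
\[
T_Z(x)=\{(i,j)\mid x_i-x_j=a_{ij}\}.
\]

\begin{proposition}
\label{p:basic}
Let $x,y\in Z$ be distinct, and let $v=y-x$.
\begin{itemize}
\item[1.] $T_Z(x)$ is reflexive and transitive. If $x\in Z'\subseteq Z$, then
$T_Z(x)\subseteq T_{Z'}(x)$.
\item[2.] If $(i,j)\in T_Z(x)$ then $v_i\geq v_j$, and if $(i,j)\in T_Z(y)$ then
$v_i\leq v_j$. If $v_i=v_j$, then $(i,j)$ belongs to both digraphs or to neither.
\item[3.] If $d(x,y)=\diam Z$, then all $i\in I(x,y)$ and $j\in J(x,y)$ satisfy
\begin{equation}
\label{opposite}
(i,j)\in T_Z(x),\quad (j,i)\in T_Z(y),\quad -a_{ij}-a_{ji}=\diam Z.
\end{equation}
Conversely, if \eqref{opposite} holds for some $i,j$, then $d(x,y)=\diam Z$.
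\end{itemize}
\end{proposition}
\begin{proof}
The relation $(i,j)\in T_Z(x)$ says that $x$ minimizes $z_i-z_j$ over $Z$.
This gives part 1. It also gives part 2, because
$v_i-v_j=(y_i-y_j)-(x_i-x_j)$. For part 3, observe that
\[
v_i-v_j=-(x_i-x_j)-(y_j-y_i)\leq -a_{ij}-a_{ji}\leq\diam Z,
\]
with equality throughout exactly when \eqref{opposite} holds.
\end{proof}

\section{Cyclic classes of a periodic orbit}

Let $X=\{x^s\mid s\in\ZZ_p\}$ be a periodic orbit of a nonexpansive map $f$,
with least period $p$ and $f(x^s)=x^{s+1}$. The distance $d(x^{s+k},x^{t+k})$
is nonincreasing and periodic in $k$, hence constant. Thus the distance
matrix is a symmetric circulant:
\[
d(x^s,x^t)=|s-t|,\qquad\text{where }\ |s|:=d(x^0,x^s).
\]

For a subgroup $H$ of $\ZZ_p$, an {\em $H$-class} is a set $\{x^s\mid s\in t+H\}$.
When $H\neq\{0\}$, we put
\[
\delta(H)=\max_{s\in H}|s|,\quad
E(H)=\{s\in H\mid\, |s|=\delta(H)\},\quad
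H'=\{s\in H\mid s+E(H)=E(H)\}.
\]
Every $H$-class has diameter $\delta(H)$. Two of its points lie in the same
$H'$-class exactly when they have the same diametral partners in it.

\begin{proposition}
\label{p:classes}
Let $H\neq\{0\}$ and let $Z$ be an $H$-class.
\begin{itemize}
\item[1.] $H'$ is a proper subgroup of $H$.
\item[2.] If $x^s,x^t\in Z$ and $T_Z(x^s)\subseteq T_Z(x^t)$, then $s-t\in H'$.
\end{itemize}
\end{proposition}
\begin{proof}
1. $H'$ is the stabilizer of the set $E(H)$, which is nonempty and does not
contain $0$. So $H'\neq H$.

2. Let $z\in Z$ be at distance $\delta(H)$ from $x^s$. Then \eqref{opposite}
holds for the pair $x^s,z$ and some $i,j$. By assumption it also holds for
$x^t,z$, so $z$ is at distance $\delta(H)$ from $x^t$. This means that
$s+E(H)\subseteq t+E(H)$. The two sets have the same size, so they are equal.
\end{proof}

Starting with $H_0=\ZZ_p$ and putting $H_{k+1}=H_k'$, we get a chain
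\begin{equation}
\label{chain}
\ZZ_p=H_0\supset H_1\supset\ldots\supset H_L=\{0\}.
\end{equation}
The $H_k$-classes are the {\em cyclic classes of level $k$}, and $L$ is the
{\em depth} of the orbit. Let $\Gamma_k$ be the graph on $H_k/H_{k+1}$ in which two
cosets are adjacent if their difference is contained in $E(H_k)$. Since
$E(H_k)$ is a union of cosets of $H_{k+1}$, the graph $\Gamma_k$ has an edge. We
use the following numbers, for $0\leq k<L$:
\begin{itemize}
\item[] $M_k$ is the number of vertices of $\Gamma_k$, so that $p=\prod_k M_k$;
\item[] $\alpha_k$ is the size of a largest independent set of $\Gamma_k$;
\item[] $\mu_k$ is the least value of $|s|$ for $s\in H_k\setminus H_{k+1}$;
\item[] $m_k$ is the number of distinct values $|s|\geq\mu_k$ for $s\in H_k$.
\end{itemize}
An independent set is disjoint from its translate by an element of $E(H_k)$, hence
\begin{equation}
\label{half}
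\alpha_k\leq M_k/2.
\end{equation}

\section{A polynomial bound}

The next proposition says that no subset of a periodic orbit has an interior
point with respect to the functions $y_i-y_j$.

\begin{proposition}
\label{p:cover}
Let $Y\subseteq X$ have at least two points, and let $x\in Y$. Then there are
nodes $i,j$ such that the function $y\mapsto y_i-y_j$ is not constant on $Y$,
and attains its minimum over $Y$ at $x$.
\end{proposition}
\begin{proof}
Let $H$ be the subgroup generated by all $s-t$ with $x^s,x^t\in Y$, and let
$Z$ be the $H$-class which contains $Y$. Suppose that $y_i-y_j$ is constant on
$Y$ for every $(i,j)\in T_Z(x)$. Then $T_Z(x)\subseteq T_Z(y)$ for all $y\in Y$.
By Proposition~\ref{p:classes}, all generators of $H$ lie in the proper subgroup
$H'$, which is impossible.

Thus $y_i-y_j$ is not constant on $Y$ for some $(i,j)\in T_Z(x)$. The point $x$
minimizes this function over $Z$, and hence over $Y$.
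\end{proof}

\begin{theorem}
\label{t:poly}
Let $P$ be an $n$-dimensional polytope with $N$ facets, let $D\subseteq P$, and
let $f\colon D\to D$ be nonexpansive. Then the period $p$ of any periodic
point of $f$ satisfies
\[
p\leq\prod_{k=0}^{n-1}(N-k)(N-k-1)<N^{2n}.
\]
\end{theorem}
\begin{proof}
For $Y\subseteq X$, call two nodes $i,j$ {\em linked on $Y$} if $y_i-y_j$ is
constant on $Y$. This is an equivalence relation. Let $\dim Y$ be the
dimension of the affine hull of $Y$ in $\RR^n$. We show by induction on $r$ that,
if $\dim Y\leq r$ and there are at most $q$ classes of linked nodes, where
$q\geq r+1$, then
\begin{equation}
\label{induction}
|Y|\leq\prod_{k=0}^{r-1}(q-k)(q-k-1).
\end{equation}
This is clear if $|Y|\leq 1$, and in particular if $r=0$.

Let $|Y|\geq 2$. For nodes $i,j$ which are not linked, let $Y_{ij}$ be the set
of points at which $y_i-y_j$ attains its minimum $c$ over $Y$. By
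Proposition~\ref{p:cover} these sets cover $Y$. The set $Y_{ij}$ depends only
on the classes of $i$ and $j$, so there are at most $q(q-1)$ such sets.

On $Y_{ij}$ the nodes $i$ and $j$ become linked, which leaves at most $q-1$
classes. Further, the affine function $\psi_i-e^c\psi_j$ vanishes on $Y_{ij}$
but not on all of $Y$, hence $\dim Y_{ij}\leq r-1$. The induction hypothesis
applied to each $Y_{ij}$ gives \eqref{induction}.

Since $N\geq n+1$, we can take $Y=X$, $r=n$ and $q=N$.
\end{proof}

For a simplex the theorem gives $p\leq N!\,(N-1)!$. The factors of order
$N^2$ arise because the proof records which pair of nodes is linked at each
step. In the next section we record only a bounded amount of information per
node, on average.

\section{Exponential bounds}

\subsection{Equilateral sets}
We begin with the case of a single level, where the answer is exact.

\begin{proposition}
\label{p:equi}
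A subset $Z\subseteq P$ whose points are at equal mutual distances has at most
$\binom{N}{\lfloor N/2\rfloor}$ elements. For the simplex this is attained.
\end{proposition}
\begin{proof}
We may assume that $Z$ is finite. For $x\in Z$, let $U(x)$ be the set of nodes
$j$ such that $(j,l)\in T_Z(x)$ and $(l,j)\notin T_Z(x)$ for some $l$.

Let $x\neq y$. By Proposition~\ref{p:basic}, part 2, no edge of $T_Z(x)$ leaves
$J(x,y)$. So $J(x,y)$ contains a terminal strongly connected component of
$T_Z(x)$. Take a node $j$ of this component. Then $j\notin U(x)$ by transitivity.
For $i\in I(x,y)$ we have $(j,i)\in T_Z(y)$ by part 3, and $(i,j)\notin T_Z(y)$
by part 2. Hence $j\in U(y)$.

Thus the sets $U(x)$ form an antichain, and Sperner's theorem \cite{Spe} gives the
bound. In the simplex, the $0$--$1$ vectors with $\lfloor N/2\rfloor$ ones are at
mutual distance $2$.
\end{proof}

With several levels this argument fails. A node which is outside $U(x)$ at one
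level may enter it at a later level, and it would be too expensive to record
the level for every node. We will record instead the order in which its
row and its column grow.

\subsection{A colouring theorem}
A {\em hierarchy} on a finite set $Y\subseteq P$ is a family $\hier$ of nonempty
subsets of $Y$, any two of which are disjoint or nested. Distinct points $x,y$ are
called {\em opposite} if some $Z\in\hier$ contains both of them and
$d(x,y)=\diam Z$.

We need a standard estimate, proved by the alteration method \cite{AS}.

\begin{proposition}
\label{p:hit}
Let $t\geq 0$ be an integer. For any family of at most $2N$ sets of nodes, each
with at least $2^t$ elements, there is a set of at most
$w_t:=(t+2)N/2^t$ nodes which meets all of them.
\end{proposition}
\begin{proof}
Select the nodes independently with probability $\rho=(t+1)2^{-t}\ln 2<1$. A
given set of the family is missed with probability at most
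$e^{-\rho 2^t}=2^{-t-1}$. Add one node from each missed set. The expected size of
the result is at most $\rho N+2^{-t}N\leq w_t$.
\end{proof}

\begin{theorem}
\label{t:colour}
For any hierarchy on a finite set $Y\subseteq P$, the points of $Y$ can be
coloured with at most $2^{50N}$ colours so that opposite points have
different colours.
\end{theorem}
\begin{proof}
{\em The colouring.} For $x\in Z\in\hier$ and a node $j$, consider the supports
of the $j$th row and the $j$th column of $T_Z(x)$:
\[
R_Z(x,j)=\{l\mid (j,l)\in T_Z(x)\},\qquad
C_Z(x,j)=\{l\mid (l,j)\in T_Z(x)\}.
\]
Both contain $j$. The members of $\hier$ which contain $x$ form a chain, and by
Proposition~\ref{p:basic}, part 1, both supports grow as $Z$ decreases along it.

Fix $x$ and an integer $t$ with $0\leq t\leq\log_2N$. We choose a set $W_t(x)$ of
at most $w_t$ nodes which meets every support $R_Z(x,j)$ or $C_Z(x,j)$ having
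at least $2^t$ elements. Proposition~\ref{p:hit} allows this, because for each
$j$ it is enough to meet the smallest such row support and the smallest such
column support.

For a nonempty set $S$ put $\ell_t(S)=\min(\lfloor\log_2|S|\rfloor,\,t+1)$. For fixed
$x$ and $j$, the points
\begin{equation}
\label{points}
\bigl(\ell_t(R_Z(x,j)),\ \ell_t(C_Z(x,j))\bigr),\qquad x\in Z\in\hier,
\end{equation}
form a chain in $\{0,\ldots,t+1\}^2$ with the componentwise order. Extend it to
a maximal chain $\Pi_t(x,j)$. The colour of $x$ is the list, over all $t$, of the
set $W_t(x)$ and of the chains $\Pi_t(x,j)$ for $j\in W_t(x)$.

\medskip\noindent
{\em The number of colours.} The grid has $\binom{2t+2}{t+1}\leq 4^{t+1}$ maximal
chains. So the number of possibilities for a given $t$ is at most
\[
\sum_{w\leq w_t}\binom{N}{w}4^{(t+1)w}
\leq 8^{(t+1)w_t}\sum_{w=0}^N\binom{N}{w}2^{-(t+1)w}
\leq 8^{(t+1)w_t}\exp(2^{-t-1}N).
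\]
Since $\sum_{t\geq 0}(t+1)(t+2)2^{-t}=16$, the product over all $t$ is at most
$2^{48N}e^N<2^{50N}$.

\medskip\noindent
{\em Opposite points.} Let $x\neq y$ belong to $Z\in\hier$ and satisfy
$d(x,y)=\diam Z$. Write $I=I(x,y)$ and $J=J(x,y)$, and omit the subscript $Z$.
Exchanging $x$ and $y$ if necessary, we assume that $|J|\leq|I|$.

Let $j\in J$. By Proposition~\ref{p:basic}, part 2,
\begin{equation}
\label{inside}
R(x,j)\subseteq J,\qquad C(y,j)\subseteq J,
\end{equation}
and the digraphs $T(x)$ and $T(y)$ coincide on $J$. Together with part 3 this
gives
\[
R(y,j)\supseteq R(x,j)\cup I,\qquad C(x,j)\supseteq C(y,j)\cup I.
\]
As $I$ is disjoint from $J$ and $|I|\geq|J|$, we obtain
\begin{equation}
\label{double}
|R(y,j)|\geq 2|R(x,j)|,\qquad |C(x,j)|\geq 2|C(y,j)|\qquad\text{for all $j\in J$.}
\end{equation}

Let $S$ be a largest set among all $R(x,j)$ and $C(y,j)$ with $j\in J$, and define
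$t$ by $2^t\leq|S|<2^{t+1}$. Suppose that $x$ and $y$ have the same colour. Then
$W_t(x)=W_t(y)$, and this set meets $S$. By \eqref{inside} it contains a node
$j\in J$.

By the choice of $S$, both $\ell_t(R(x,j))$ and $\ell_t(C(y,j))$ are at most $t$.
Hence \eqref{double} implies
\[
\ell_t(R(x,j))<\ell_t(R(y,j)),\qquad \ell_t(C(x,j))>\ell_t(C(y,j)).
\]
So the points \eqref{points} given by $Z$ for $x$ and for $y$ are incomparable. But
both lie on the chain $\Pi_t(x,j)=\Pi_t(y,j)$, a contradiction.
\end{proof}

Recall that a metric is an {\em ultrametric} if
$d(x,z)\leq\max(d(x,y),d(y,z))$ for all $x,y,z$.

\begin{corollary}
\label{c:ultra}
A subset of $P$ on which $d$ is an ultrametric has at most $2^{50N}$ points.
\end{corollary}
\begin{proof}
It is enough to consider a finite subset. Its closed balls form a hierarchy. Any
two points $x\neq y$ are opposite, because the ball with centre $x$ and radius
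$d(x,y)$ has diameter $d(x,y)$.
\end{proof}

\subsection{Consequences for periods}
We return to the orbit $X$ and to the numbers defined after \eqref{chain}.

\begin{theorem}
\label{t:exp}
Every periodic orbit of a nonexpansive map on a subset of $P$, with $p\geq 2$,
has the following properties.
\begin{itemize}
\item[1.] $p\leq 2^{50N}\prod_k\alpha_k$.
\item[2.] The depth $L$ is at most $50N$.
\item[3.] If $\alpha_k\leq\alpha$ for all $k$, then $p\leq(2\alpha)^{50N}$.
\item[4.] If $m_k\leq m$ for all $k$, then $p\leq 2^{50mN}$.
\end{itemize}
\end{theorem}
\begin{proof}
1. The cyclic classes of all levels form a hierarchy. Colour $X$ as in
Theorem~\ref{t:colour}, and let $Y$ be the set of points of one colour. Take a
class $Z$ of level $k$, and identify its subclasses of level $k+1$ with the
vertices of $\Gamma_k$. If two subclasses are adjacent, then every point of the
first is opposite to every point of the second. So $Y$ meets at most $\alpha_k$
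subclasses of $Z$. It follows that $|Y|\leq\prod_k\alpha_k$.

2. By part 1 and \eqref{half}, we have $2^L\leq\prod_k(M_k/\alpha_k)\leq 2^{50N}$.

3. This follows from parts 1 and 2.

4. Put $Y_0=X$. Given $Y_r$, apply Theorem~\ref{t:colour} to the hierarchy formed by
the nonempty sets $Y_r\cap Z$, where $Z$ is a cyclic class. Let $Y_{r+1}$ be a
largest set of points of one colour. Then $|Y_m|\geq 2^{-50mN}p$.

Fix a class $Z$ of level $k<L$. As long as $Y_r\cap Z$ has positive diameter,
$Y_{r+1}\cap Z$ is empty or has a strictly smaller diameter. There are only
$m_k\leq m$ possible diameters which are at least $\mu_k$. Hence all distances in
$Y_m\cap Z$ are less than $\mu_k$, and $Y_m\cap Z$ lies in a single class of level
$k+1$. This holds for all $k$ and $Z$, so $|Y_m|=1$.
\end{proof}

Thus periods which grow faster than every exponential in $N$ can occur only if
both $\max_k\alpha_k$ and $\max_k m_k$ are unbounded.

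\section{Examples}

\subsection{Products of polygons}
Let $n\geq 2$, $N\geq 3n$, $k=\lfloor n/2\rfloor$ and $q=\lfloor(N-2)/k\rfloor$. Then
$q\geq(2N-4)/n-1\geq N/n\geq 3$. Let $Q$ be an open regular $q$-gon in the complex
plane, centred at $0$, and let $\zeta=e^{2\pi i/q}$. We take $P=Q^k$ if $n$ is even,
and $P=Q^k\times(-1,1)$ if $n$ is odd. This polytope has at most $N$ facets.

Write $s\in\ZZ_{q^k}$ as $s_1+s_2q+\ldots+s_kq^{k-1}$ with $0\leq s_l<q$, and put
\[
x^s=(r_1\zeta^{s_1},\ldots,r_k\zeta^{s_k}),
\]
with a last coordinate $0$ if $n$ is odd. The radii $r_1>\ldots>r_k>0$ are chosen
one after another, as follows.

For two distinct points of $Q$, the largest of the logarithms in \eqref{hilbert}
is positive and the smallest is negative. Let $\gamma_l>0$ be the least absolute
value of these extreme logarithms, over all pairs of distinct points
$r_l\zeta^a$, $r_l\zeta^b$. We take the later radii so small that all
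logarithms coming from the later factors are less than $\gamma_l$ in absolute value.

Let $l$ be the first digit in which $s$ and $t$ differ. The earlier factors
contribute zeros to \eqref{hilbert}, and the later factors do not affect the maximum
or the minimum. So $d(x^s,x^t)$ equals the Hilbert distance between
$r_l\zeta^{s_l}$ and $r_l\zeta^{t_l}$ in $Q$. It depends only on $l$ and on $s_l-t_l$
modulo $q$, and both are determined by $s-t$. Hence $x^s\mapsto x^{s+1}$ is an
isometry with period $q^k$. This proves the lower bound in \eqref{new}, and with
Theorem~\ref{t:poly} it gives the following.

\begin{corollary}
Let $\varepsilon>0$, $n\geq 2$ and $N\geq\max(3n,n^{1+\varepsilon})$. Then
\[
\frac{\varepsilon}{3(1+\varepsilon)}\,n\log N\leq\log\pi(n,N)\leq 2n\log N.
\]
\end{corollary}

For fixed $n$ and large $N$, periods of order $N^{\lfloor n/2\rfloor}$ also occur for
maps defined on the whole polytope. Choose distinct primes $q_1,\ldots,q_k$ between
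$N/(4k)$ and $N/(2k)$, and replace $Q^k$ by the product of regular $q_l$-gons.
Rotating each factor by one step is an affine automorphism of $P$. So it is an
isometry, and it has points of period $q_1\cdots q_k\geq(N/4k)^k$.

\subsection{Towers of hexagons}
Here $P$ is a simplex, so we work with arbitrary vectors modulo constants. In
$\RR^3$ consider the vectors
\[
h^0,\ldots,h^5=e_1,\ -e_3,\ e_2,\ -e_1,\ e_3,\ -e_2.
\]
The distance between $h^a$ and $h^b$ is $1$ if $a-b\equiv\pm 1\pmod 6$, and it is $2$
for the other pairs $a\neq b$. After adding a constant we can write
$h^a=(0,u_a,v_a)$.

Suppose that $y^0,\ldots,y^{p-1}\in\RR^N$ form a periodic orbit, and normalize these
vectors to have coordinate sum zero. For a small $\eta>0$ define
\[
x^{s+pa}=(y^s,\ \eta u_a,\ \eta v_a)\in\RR^{N+2},\qquad 0\leq s<p,\quad 0\leq a<6.
\]
If $s\neq t$, then $y^t-y^s$ has both positive and negative coordinates. So the two
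new coordinates do not affect the distance, which remains $d(y^s,y^t)$. If $s=t$,
the distance is $\eta\,d(h^a,h^b)$. In both cases it depends only on the difference
of the superscripts modulo $6p$, and we obtain an orbit of period $6p$.

Starting from one point in $\RR^1$, we reach the period $6^k$ in the simplex of
dimension $2k$. Repeating a coordinate preserves all distances, so
\[
\pi(n,N)\geq 6^{\lfloor n/2\rfloor}\qquad\text{for all $N\geq n+1$.}
\]
For large $n$ this exceeds $2^n$, and so it exceeds the bound of \cite{AGLN} for order
preserving maps on the simplicial cone.

If each $\eta$ is small enough, this orbit has depth $k$, with $M_l=6$ and
$\alpha_l=m_l=2$ at every level $l$. It is therefore covered by
Theorem~\ref{t:exp}, whose exponential form cannot be improved. Adding one
coordinate $\pm\eta$ at each step, instead of a hexagon, gives in the same way an
ultrametric orbit with $2^{N-1}$ points. So Corollary~\ref{c:ultra} is also
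optimal apart from the value of the constant.

We have no example of superexponential growth in $N$. Whether
$\pi(n,N)\leq C^N$ holds without a condition on the orbit is left open.

\end{document}
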